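\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Ps}{\mathbb P_\sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Data Assimilation for 3D NSE: a Short Proof]
{Continuous Data Assimilation for the Three Dimensional Navier-Stokes Equations by the Contraction Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of Biswas and Price that the Azouani-Olson-Titi (AOT) algorithm for the three dimensional Navier-Stokes equations is globally well-posed, regular and convergent under a condition on the observed data. Their condition makes the AOT system a \emph{small data problem} for a damped Stokes operator. One application of the contraction principle therefore produces the regular solution, together with its $H^1$ bound, on the whole time interval. One energy estimate then gives both uniqueness and convergence. The proof needs no approximation scheme, compactness theorem, enstrophy estimate, continuation argument or elliptic regularity, and it treats modal and general type 1 observations at the same time.
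\end{abstract}

\maketitle

\section{Introduction}

A forecast of a fluid flow usually has to start from an incompletely known state. Data assimilation makes up for this by feeding coarse measurements of the flow into the model as it runs. Accounts of the classical methods, built on the Kalman filter and on variational principles, can be found in \cite{Kalnay, LSZ}.

The \emph{AOT algorithm} of Azouani, Olson and Titi \cite{AOT} is a deterministic alternative, rooted in the theory of determining modes \cite{FP}. If $u$ solves $u'=\mathcal F(u)$ and only an interpolant $I_hu$ at resolution $h$ is observed, one solves
\[
w'=\mathcal F(w)-\mu I_h(w-u)
\]
with a \emph{nudging parameter} $\mu>0$. The aim is to show that $w$ exists globally and \emph{tracks} $u$, meaning that $w-u\to0$ as $t\to\infty$. For the two dimensional Navier-Stokes equations this was done in \cite{AOT}, using the uniform bounds known for $u$.

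For the three dimensional Navier-Stokes equations (3D NSE), no uniform $H^1$ bound on $u$ is available. Biswas and Price \cite{BP} found that a bound on the observations can take its place. We describe their theorem for the projection $P_K$ onto the first $K$ eigenfunctions of the Stokes operator $A$; the full statement is Theorem \ref{thm:BP}. Write $|\cdot|$ and $\|\cdot\|$ for the $L^2$ norms of a vector field and of its gradient, $\nu$ for the viscosity, $f$ for the force and $\lambda_j$ for the eigenvalues of $A$. Suppose that, for a suitable constant $C$,
\[
\max\Big\{\frac{CM^4}{\nu^3},\,\nu\lambda_1\Big\}\le\mu\le\frac{\nu\lambda_K}{4},
\qquad
M^2=8\Big(\frac{|f|^2}{\nu^2\lambda_1}+\sup_t\|P_Ku(t)\|^2\Big).
\]
Then the solution $w$ starting from zero satisfies $\|w(t)\|\le M$ and converges to $u$ exponentially in $L^2$.

The proof in \cite{BP} has four stages. A weak solution $w$ is constructed by Galerkin approximation, an energy estimate and compactness. A second estimate gives uniqueness of regular solutions. A third, for the enstrophy, is combined with a continuation argument to bound the approximations in $H^1$; it relies on $H^2$ regularity for the Stokes problem. A fourth compares the approximations of $w$ with those of $u$, and is followed by another passage to the limit. Balakrishna and Biswas later extended the theory to the Boussinesq system and to nodal data, and derived regularity criteria from it \cite{BB1,BB2,BB3}. The $H^1$ bound on $w$ in \cite{BB2} is again obtained from a Galerkin enstrophy estimate and continuation.

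In this paper, we prove the theorem in two steps. Move the damping $\mu w$ contained in the feedback to the left side of the equation. The upper bound on $\mu$ then says that the interpolation error is a small perturbation of $\frac{d}{dt}+\nu A+\mu$, and the lower bound says the same of the nonlinearity. Each contributes $\frac14$ to the Lipschitz constant of the Duhamel map on the ball $\sup_t\|w\|\le M$, \emph{whatever the length of the time interval}. Global existence and the $H^1$ bound thus come from a single fixed point. In the second step, we compare $w$ with an arbitrary Leray-Hopf solution of the AOT system. Since $u$ is one such solution, this gives tracking and uniqueness at once. Both steps use the same bound on the nonlinearity. Beyond elementary analysis, we need only the Stokes eigenbasis and the Sobolev embedding $H^1\subset L^6$.

The individual tools are not new. The splitting of the feedback into damping and interpolation error, and the resulting estimate \eqref{monotone}, are as in \cite{AOT,BP}. The fixed point method is that of Fujita and Kato \cite{FK}, and the second step is the weak-strong argument of Sather and Serrin \cite{Serrin}. Nudged systems have also been solved by a fixed point method in two dimensions \cite{CLT}, and by the theory of evolution equations when the reference system is globally well-posed \cite{DHPZ}. Our contribution is the observation that the Biswas-Price condition is itself a global contraction condition. Incidentally, the proof doubles the decay rate stated in \cite{BP} and needs no smoothness of the boundary. It also applies to every Leray-Hopf solution $u$, a generality already considered in \cite{BB2}.

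Section \ref{sec:prelim} fixes the notation and the notions of solution. Section \ref{sec:main} contains the two steps and then reads off the theorem of \cite{BP}.

\section{Notation and Preliminaries}\label{sec:prelim}

We use the standard setting of \cite{CF,Temam}. Either $\Omega\subset\R^3$ is a bounded domain with the no-slip boundary condition, or $\Omega=[0,L]^3$ and velocities are periodic with mean zero. The spaces $H$ and $V$ are the closures in $L^2$ and $H^1$ of the smooth divergence free fields that are, respectively, compactly supported or periodic with mean zero. We write $(\cdot,\cdot)$ and $|\cdot|$ for the inner product and norm of $L^2$, $\|v\|=|\nabla v|$, and $\la\cdot,\cdot\ra$ for the pairing of $V'$ with $V$. The orthogonal projection of $L^2$ onto $H$ is $\Ps$.

The Stokes operator $A:V\to V'$ is given by $\la Av,\psi\ra=(\nabla v,\nabla\psi)$. Its eigenfunctions $\phi_j\in V$, with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$, form an orthonormal basis of $H$. For $v=\sum v_j\phi_j\in H$,
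\[
\|v\|^2=\sum\lambda_jv_j^2,\qquad \|v\|_{V'}^2=\sum\lambda_j^{-1}v_j^2,
\]
and $v\in V$ exactly when the first sum is finite. We set $P_Nv=\sum_{j\le N}v_j\phi_j$.

For $u,v,\psi\in V$, let $\la B(u,v),\psi\ra=\int_\Omega(u\cdot\nabla)v\cdot\psi$. Integration by parts gives $\la B(u,v),v\ra=0$. By H\"older's inequality and the Sobolev inequality $\|v\|_{L^6}\le c_S\|v\|$,
\begin{equation}\label{trilinear}
|\la B(u,v),\psi\ra|\le\|u\|_{L^6}\,\|v\|\,\|\psi\|_{L^3}
\le c_0\|u\|\,\|v\|\,|\psi|^{1/2}\|\psi\|^{1/2},
\end{equation}
where $c_0=c_S^{3/2}$ is an absolute constant.

Throughout, $0<T\le\infty$, and $[0,T]$ means $[0,\infty)$ if $T=\infty$. Consider
\begin{equation}\label{nse}
v'+\nu Av+B(v,v)=F,
\end{equation}
where $F\in L^2(0,\tau;H)$ for every finite $\tau\le T$. The 3D NSE is the case of a time independent force $F=f\in H$.

\begin{dfn}
A \emph{weak solution} of \eqref{nse} is a solution in the sense of $V'$-valued distributions that lies in $L^\infty(0,\tau;H)\cap L^2(0,\tau;V)\cap C([0,\tau];V')$ for every finite $\tau\le T$. It is \emph{regular} if it also lies in each $L^\infty(0,\tau;V)$. It is a \emph{Leray-Hopf solution} if, for $s=0$ and for almost every $s>0$,
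\begin{equation}\label{energy}
|v(t)|^2+2\nu\int_s^t\|v\|^2\le|v(s)|^2+2\int_s^t(F,v)
\qquad\text{for all }t\in[s,T].
\end{equation}
\end{dfn}

A weak solution has $v(t)\in H$ for every $t$, and $v'\in L^1(0,\tau;V')$ by \eqref{trilinear}. A regular solution has $v'\in L^2(0,\tau;V')$. Since $\la v',v\ra=(F,v)-\nu\|v\|^2$ at almost every time, \eqref{energy} can be written as
\begin{equation}\label{energy2}
|v(t)|^2-|v(s)|^2\le2\int_s^t\la v',v\ra .
\end{equation}
We recall the usual product rule, with its proof.

\begin{lem}\label{lem:product}
Let $v$ be a weak solution and $w$ a regular solution of \eqref{nse}, possibly with different forces. Then, for all $s\le t$ in $[0,T]$,
\[
(v(t),w(t))-(v(s),w(s))=\int_s^t\big(\la v',w\ra+\la w',v\ra\big).
\]
In particular, a regular solution is Leray-Hopf, with equality in \eqref{energy2}.
\end{lem}

\begin{proof}
The function $(P_Nv,P_Nw)$ is a finite sum of products of absolutely continuous functions, and its derivative is $\la v',P_Nw\ra+\la w',P_Nv\ra$. This is dominated by $\|v'\|_{V'}\|w\|+\|w'\|_{V'}\|v\|\in L^1(s,t)$. Integrate and let $N\to\infty$.
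\end{proof}

\subsection{Interpolant Operators}

Let $I_h:H\to L^2(\Omega)$ be a bounded linear operator such that $|v-I_hv|\le\delta\|v\|$ for all $v\in V$. The \emph{modal interpolant} $P_K$ has this property with $\delta=\lambda_K^{-1/2}$. A \emph{type 1 interpolant} in the sense of \cite{AOT,BP}, such as one built from volume elements, has it by definition with $\delta=ch$, where $c$ is a dimensionless constant. We put $J=\Ps I_h$. As $v-Jv=\Ps(v-I_hv)$,
\begin{equation}\label{interp}
|v-Jv|\le\delta\|v\|,\qquad v\in V.
\end{equation}

\section{Well-posedness and the Tracking Property}\label{sec:main}

From now on, $u$ is a Leray-Hopf solution of the 3D NSE with force $f\in H$. The AOT system is
\begin{equation}\label{aot}
w'+\nu Aw+B(w,w)=f-\mu J(w-u).
\end{equation}
Its solutions are understood as solutions of \eqref{nse} with $F=f-\mu J(w-u)$. We assume that $Ju(t)\in V$ for $t\in[0,T)$ and that, with $C=(16c_0)^4$, the numbers $M\ge0$ and $\mu$ satisfy
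\begin{equation}\label{cond}
M^2\ge8\Big(\frac{|f|^2}{\nu^2\lambda_1}+\sup_{[0,T)}\|Ju\|^2\Big),
\qquad
\max\Big\{\frac{CM^4}{\nu^3},\,\nu\lambda_1\Big\}\le\mu\le\frac{\nu}{4\delta^2}.
\end{equation}
We use \eqref{cond} only through its three immediate consequences
\begin{equation}\label{small}
\mu\delta\le\frac{\sqrt{\nu\mu}}{2},\qquad
c_0M\le\frac{\nu^{3/4}\mu^{1/4}}{16},\qquad
\frac{|f|}{\sqrt{\nu\mu}}+\sup_{[0,T)}\|Ju\|\le\frac M2 .
\end{equation}

Adding $\mu w$ to both sides turns \eqref{aot} into
\begin{equation}\label{damped}
w'+(\nu A+\mu)w=G(w),\qquad G(w):=f+\mu Ju+\mu(w-Jw)-B(w,w).
\end{equation}
Both steps of the proof rest on the identity
\begin{equation}\label{diff}
G(v)-G(w)=\mu(z-Jz)-B(z,w)-B(v,z),\qquad z=v-w.
\end{equation}

\subsection{Global Existence of a Regular Solution}

Let $X$ be the Banach space of bounded measurable maps $v:[0,T]\to V$, with norm $\|v\|_X=\sup_t\|v(t)\|$. We first solve the linear problem, by Duhamel's formula.

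\begin{lem}\label{lem:linear}
Let $a,b,d\ge0$, and let $g\in L^\infty(0,T;V')$ satisfy
\[
|\la g(t),\psi\ra|\le a\|\psi\|_{V'}+b|\psi|+d\,|\psi|^{1/2}\|\psi\|^{1/2}
\]
for almost every $t$ and all $\psi\in V$. Define
\[
Sg(t)=\sum_jy_j(t)\phi_j,\qquad
y_j(t)=\int_0^te^{-(\nu\lambda_j+\mu)s}\la g(t-s),\phi_j\ra\,ds .
\]
Then $y=Sg$ lies in $X\cap C([0,T];V')$, solves $y'+(\nu A+\mu)y=g$ with $y(0)=0$, and
\begin{equation}\label{linear}
\|Sg\|_X\le\frac a\mu+\frac{b}{2\sqrt{\nu\mu}}+\frac{2d}{\nu^{3/4}\mu^{1/4}} .
\end{equation}
\end{lem}

\begin{proof}
For a unit vector $\xi\in\R^N$, put $\psi(s)=\sum_{j\le N}\lambda_j^{1/2}e^{-\nu\lambda_js}\xi_j\phi_j$. Then
\begin{equation}\label{dual}
\sum_{j\le N}\lambda_j^{1/2}y_j(t)\,\xi_j=\int_0^te^{-\mu s}\la g(t-s),\psi(s)\ra\,ds .
\end{equation}
From the coefficients of $\psi$ we read off
\[
\|\psi(s)\|_{V'}\le1,\qquad
\int_0^\infty|\psi(s)|^2\,ds=\frac1{2\nu},\qquad
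|\psi(s)|^{1/2}\|\psi(s)\|^{1/2}\le\frac{1}{2(\nu s)^{3/4}},
\]
the last because $x^{1/2}e^{-x}\le\frac12$ and $xe^{-x}\le\frac12$ for $x\ge0$. Hence \eqref{dual} is at most the right side of \eqref{linear}. Here we use the Cauchy-Schwarz inequality for the second term, and $\int_0^\infty e^{-\mu s}s^{-3/4}ds=\Gamma(\frac14)\mu^{-1/4}\le4\mu^{-1/4}$ for the third. Taking the supremum over $\xi$ and $N$ shows that the series for $y(t)$ converges in $V$ and that \eqref{linear} holds. Finally, $y(t)=\int_0^t(g-\nu Ay-\mu y)$ in $V'$, since the two sides agree on every $\phi_j$.
\end{proof}

\begin{thm}\label{thm:exist}
Assume \eqref{cond}. Then \eqref{aot} has a regular solution $w$ with $w(0)=0$ and $\|w(t)\|\le M$ for all $t\in[0,T]$.
\end{thm}

\begin{proof}
Let $\Phi(v)=SG(v)$. This maps $X$ to $X$ by \eqref{trilinear}, \eqref{interp} and Lemma \ref{lem:linear}. For $G(0)=\mu Ju+f$, the lemma applies with $a=\mu\sup\|Ju\|$, $b=|f|$ and $d=0$. Thus $\|\Phi(0)\|_X\le M/2$ by \eqref{small}.

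Now let $\|v\|_X,\|w\|_X\le M$ and $z=v-w$. By \eqref{diff}, \eqref{interp} and \eqref{trilinear}, the lemma applies to $G(v)-G(w)$ with $a=0$, $b=\mu\delta\|z\|_X$ and $d=2c_0M\|z\|_X$. Using \eqref{small} again,
\[
\|\Phi(v)-\Phi(w)\|_X
\le\Big(\frac{\mu\delta}{2\sqrt{\nu\mu}}+\frac{4c_0M}{\nu^{3/4}\mu^{1/4}}\Big)\|z\|_X
\le\Big(\frac14+\frac14\Big)\|z\|_X .
\]
So $\Phi$ maps the closed ball of radius $M$ in $X$ into itself and is a contraction there. Its fixed point solves \eqref{damped}, which is \eqref{aot}, and vanishes at $t=0$.
\end{proof}

\subsection{Uniqueness and the Tracking Property}

\begin{thm}\label{thm:track}
Assume \eqref{cond}, and let $w$ be as in Theorem \ref{thm:exist}. Every Leray-Hopf solution $v$ of \eqref{aot}, with any initial value in $H$, satisfies
\begin{equation}\label{decay}
|v(t)-w(t)|^2\le e^{-\mu t}|v(0)|^2,\qquad t\in[0,T].
\end{equation}
In particular, $w$ is the only Leray-Hopf solution of \eqref{aot} starting from zero, and $|u(t)-w(t)|^2\le e^{-\mu t}|u(0)|^2$ on $[0,T]$.
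\end{thm}

\begin{proof}
Let $z=v-w$ and $E=\nu\|z\|^2+\mu|z|^2$. By \eqref{damped}, \eqref{diff} and $\la B(v,z),z\ra=0$, followed by \eqref{interp}, \eqref{trilinear} and \eqref{small}, we have at almost every time
\begin{equation}\label{monotone}
\begin{aligned}
\la z',z\ra+E&=\mu(z-Jz,z)-\la B(z,w),z\ra\\
&\le\tfrac12\big(\nu\|z\|^2\big)^{1/2}\big(\mu|z|^2\big)^{1/2}
+\tfrac1{16}\big(\nu\|z\|^2\big)^{3/4}\big(\mu|z|^2\big)^{1/4}\le\tfrac12E .
\end{aligned}
\end{equation}
Expand $|z|^2=|v|^2-2(v,w)+|w|^2$. Apply \eqref{energy2} to the first term and Lemma \ref{lem:product} to the other two. For fixed $t$, this gives
\[
|z(t)|^2-|z(s)|^2\le2\int_s^t\la z',z\ra\le-\mu\int_s^t|z|^2
\]
for $s=0$ and almost every $s\in(0,t)$. In other words, the absolutely continuous function $Y(s)=|z(t)|^2+\mu\int_s^t|z|^2$ satisfies $Y(s)\le|z(s)|^2$ for these $s$. Hence $Y'=-\mu|z|^2\le-\mu Y$ almost everywhere, and
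\[
|z(t)|^2=Y(t)\le e^{-\mu t}Y(0)\le e^{-\mu t}|z(0)|^2 .
\]
This is \eqref{decay}. Uniqueness is the case $v(0)=0$. Tracking is the case $v=u$, which is allowed because the feedback term in \eqref{aot} vanishes for $u$.
\end{proof}

\subsection{Modal and General Type 1 Interpolants}

It remains to put the result in the terms of \cite{BP}, where solutions are specified as limits of Galerkin approximations. For the 3D NSE and for \eqref{aot}, these are the solutions $v_N=P_Nv_N$ of
\[
v_N'+\nu Av_N+P_NB(v_N,v_N)=P_NF_N,\qquad v_N(0)=P_Nv(0),
\]
with $F_N=f$ and $F_N=f-\mu J(v_N-u)$ respectively. Call a weak solution $v$ a \emph{Galerkin limit} if a subsequence of $v_N$ converges to it weakly in $L^2(0,\tau;V)$ and strongly in $L^2(0,\tau;H)\cap C([0,\tau];V')$, for every finite $\tau\le T$.

As is well known, Galerkin limits are Leray-Hopf solutions. Indeed, $v_N$ satisfies \eqref{energy} with force $F_N$. The left side is lower semicontinuous under the stated convergence. The right side converges for $s=0$ and, along a further subsequence, for almost every $s$, since $v_N\to v$ and $F_N\to F$ in $L^2(0,\tau;H)$. In particular, the ``restricted'' solutions $u$ of \cite{BP}, which are the Galerkin limits for the 3D NSE, are covered by the following theorem.

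\begin{thm}[Biswas and Price]\label{thm:BP}
Let $u$ be a Leray-Hopf solution of the 3D NSE, and let $0<T\le\infty$. Suppose that either
\begin{itemize}
\item[(i)] $I_h=P_K$, the boundary condition is no-slip or periodic, and $\delta=\lambda_K^{-1/2}$; or
\item[(ii)] the boundary condition is periodic, $I_h$ is a type 1 interpolant whose range consists of periodic $H^1$ fields, and $\delta=ch$.
\end{itemize}
Assume that
\[
\max\Big\{\frac{CM^4}{\nu^3},\,\nu\lambda_1\Big\}\le\mu\le\frac{\nu}{4\delta^2},
\quad\text{where}\quad
M^2=8\Big(\frac{|f|^2}{\nu^2\lambda_1}+\sup_{[0,T)}\|I_hu\|^2\Big).
\]
Then \eqref{aot} has a unique regular solution $w$ on $[0,T]$ with $w(0)=0$. Every Galerkin limit for \eqref{aot} with zero initial value equals $w$ on $[0,T]$, and
\[
\|w(t)\|\le M,\qquad |w(t)-u(t)|^2\le e^{-\mu t}|w(0)-u(0)|^2,\qquad t\in[0,T].
\]
If $T=\infty$, then $|w(t)-u(t)|\to0$ as $t\to\infty$.
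\end{thm}

\begin{proof}
In case (i), $Ju=P_Ku\in V$. In case (ii), $\Ps$ acts on each Fourier coefficient as an orthogonal projection, so $Ju\in V$ and $\|Ju\|\le\|I_hu\|$. Thus \eqref{cond} holds in both cases. Regular solutions and Galerkin limits are Leray-Hopf solutions, so Theorems \ref{thm:exist} and \ref{thm:track} give all the assertions.
\end{proof}

\begin{rem}
Case (i) contains Theorems 3.2 and 3.3 of \cite{BP}, and case (ii) contains Theorems 3.5 and 3.6. The bound $M$ is the same, and $e^{-\mu t}$ replaces $e^{-\mu t/2}$. The constant in the lower bound on $\mu$ is left unspecified in \cite{BP}, and we have not tried to optimize our value of $C$. In case (i), the upper bound is $\nu\lambda_K/4$, as in \cite{BP}. In case (ii), it is written there as $\nu/(4ch^2)$ with a generic constant, and is used in the form $(\mu ch)^2/\nu\le\mu/4$, which is our condition. The further assumptions of \cite{BP}, that $u(0)\in V$, that $u$ lies in the absorbing ball of $H$, and that $I_h$ is bounded on $H^1$, are not needed.
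\end{rem}

\begin{rem}
As in the theorems just quoted, regularity here means boundedness in $V$. In the periodic case, or when $\partial\Omega$ is of class $C^2$, this implies $w\in L^2(0,\tau;D(A))$ for finite $\tau\le T$, by the classical local theory \cite{CF,Temam}. That theory states that, for an initial value in $V$ and a force bounded in $H$, equation \eqref{nse} has a solution that is bounded in $V$ and square integrable in $D(A)$. This solution is unique among Leray-Hopf solutions, and its lifespan is bounded below in terms of $\nu$, $\Omega$ and the two norms of the data. It suffices to apply this from each starting time, with the force $f-\mu J(w-u)$. Nothing above depends on this remark.
\end{rem}

\end{document}
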